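\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,enumerate}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\renewcommand{\Pr}{{\rm Pr}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}

\begin{document}
\title{Asymptotic enumeration with the Lov\'asz Local Lemma:\\ a short proof by symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lu and Sz\'ekely \cite{LS} showed that a random maximum matching of $K_N$ or
$K_{N,N'}$ avoids a sparse collection of partial matchings with probability
about $e^{-\mu}$, where $\mu$ is the expected number of members that it
contains. The Lov\'asz Local Lemma supplies the lower bound, and most of the
work goes into the upper bound. We give a short self-contained proof, in which
the upper bound comes from one relabelling of the vertices and a union bound.
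We obtain $(1+o(1))e^{-\mu}$ under exactly their hypotheses. We obtain their
error term if the members have $O(\sqrt N)$ edges, or if $\mu$ is bounded away
from zero. Some such proviso is necessary: without it the error term is false,
and the order $\sqrt N$ is best possible. As an application, we recover their
enumeration of graphs by degree sequence and girth in a slightly wider range.
\end{abstract}

\section{Canonical events and the Poisson estimate}\label{intro}

Let $\Omega$ be the set of maximum matchings of $K_N$ ($N$ even) or of
$K_{N,N'}$ ($N\leq N'$), with the uniform distribution. For a matching $H$,
let $V(H)$ be the set of vertices that it covers, and let
$A_H=\{X\in\Omega\mid H\subseteq X\}$ be its {\em canonical event}. Then
\begin{equation}\label{prob}
\Pr(A_H)=\prod_{i=0}^{|H|-1}\frac{1}{L-si},
\end{equation}
where $(L,s)=(N-1,2)$ for $K_N$ and $(L,s)=(N',1)$ for $K_{N,N'}$. Two
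matchings are in {\em conflict} if their union is not a matching, that is, if
their canonical events are disjoint. For a collection $S$ of matchings, write
$B_S=\bigcap_{M\in S}\overline{A_M}$.

Let $\M$ be a collection of non-empty matchings, none of which contains
another. Put $\mu=\sum_{M\in\M}\Pr(A_M)$. For an arbitrary matching $H$, let
$c(H)$ be the sum of $\Pr(A_M)$ over those $M\in\M$ that conflict with $H$.
For $F\in\M$, put
\[
\M_F=\{M\setminus F\mid M\in\M,\ M\neq F,\ M\cap F\neq\emptyset,\
M\mbox{ does not conflict with }F\}.
\]
For a positive integer $r$ and $\epsilon>0$, call $\M$
{\em $(r,\epsilon)$-sparse} if the following hold for every $F\in\M$ and every
edge $uv$:
\begin{enumerate}
\item $|F|\leq r$;
\item $\Pr(A_F)<\epsilon$;
\item $c(F)<\epsilon$;
\item $\sum_{M\in\M:\,uv\in M}\Pr(A_M)<\epsilon$;
\item $\sum_{H\in\M_F}\Pr(A_H\mid A_F)<\epsilon$.
\end{enumerate}
These are the hypotheses of the main theorem of Lu and Sz\'ekely
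\cite[Theorem~5]{LS}, except that condition 5 is slightly weaker here. Their
summand is the probability of $A_H$ in a host graph with $2r$ fewer vertices,
which by (\ref{prob}) is at least $\Pr(A_H\mid A_F)$. Their theorem asserts
that if $N\to\infty$ and $r\epsilon=o(1)$, then
\begin{equation}\label{main1}
\Pr(B_\M)=e^{-\mu+O(r\epsilon\mu)},
\end{equation}
and that if also $r\epsilon\mu=o(1)$, then
\begin{equation}\label{main2}
\Pr(B_\M)=\bigl(1+O(r\epsilon\mu)\bigr)e^{-\mu}.
\end{equation}

This statement needs a correction when $r$ is very large. Take $N=4r$, and let
$\M$ consist of the two halves of one perfect matching of $K_N$, each having
$r$ edges and probability $p$. The sums in conditions 3 and 5 are empty, so we
may take $\epsilon=2p=\mu$, and $r\epsilon\to0$. By (\ref{prob}) we have
$\Pr(B_\M)\geq1-2p+2^rp^2$, whereas (\ref{main1}) would give $1-2p+O(rp^2)$.

In Theorem~\ref{main} we prove (\ref{main1}) and (\ref{main2}) as they stand
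if $r^2=O(N)$, or if $\mu$ is bounded away from zero. In all cases we prove
them with $r\epsilon\mu+r\epsilon$ in place of $r\epsilon\mu$.
Theorem~\ref{sharp} shows that the range $r^2=O(N)$ cannot be enlarged. The
correction does not affect the applications in \cite{LS}: all of them have
$\epsilon\geq r/N$, and then $r\epsilon=o(1)$ forces $r^2=o(N)$.

Like the proof in \cite{LS}, and the proof of the Janson inequality by Boppana
and Spencer \cite{BS}, ours writes $\Pr(B_\M)$ as a product of terms
$1-\Pr(A_F\mid B_S)$. The difficult step is to bound $\Pr(A_F\mid B_S)$ from
below. Lu and Sz\'ekely do this by comparing matching spaces of different
orders, two vertices at a time. They apply the Local Lemma in each of these
spaces and once more to an enlarged collection of events, and they track the
losses with the Lambert function. Perarnau and Serra \cite{PS} give a direct
version of that argument for the two-edge matchings that arise in counting
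rainbow matchings.

We stay in one probability space and treat both host graphs together. By
averaging, some matching $F'$ of the same size as $F$ is at least as likely
after conditioning on $B_S$ as it was before. Relabelling the vertices carries
$F$ to $F'$, and disturbs only those members of $S$ that meet $F$ or $F'$. The
Local Lemma shows that these contribute little. This argument,
Lemma~\ref{relabel}, is the new part of the proof. It is a switching argument
in the tradition of \cite{McKay,MWW}.

The two other lemmas are known in substance, and we prove them in full.
Lemma~\ref{negative} is \cite[Theorem~3]{LS}, with the bipartite case in
\cite{LS07}. We prove it by the transposition argument of Erd\H os and Spencer
\cite{ES}; for related arguments in $K_N$, see Ku and Aw \cite{KA} and Harvey
and Vondr\'ak \cite{HV}. Lemma~\ref{local} is the usual induction behind the
Local Lemma \cite{EL,ES}, applied also to events outside the given collection,
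as in Haeupler, Saha and Srinivasan \cite{HSS}. For two-sided bounds on the
probability of a single edge in the output of resampling algorithms, see
Harris, Iliopoulos and Kolmogorov \cite{HIK}.

\section{Negative dependence and the lower bound}

By a {\em symmetry} we mean a permutation of the vertices, which in the
bipartite case is required to preserve each class. A symmetry permutes
$\Omega$, so it preserves probabilities.

\begin{lemma}\label{negative}
If no member of a collection $T$ conflicts with the matching $H$, then
$\Pr(B_T\mid A_H)\leq\Pr(B_T)$.
\end{lemma}
{\bf Proof:} Adding the edges of $H$ one at a time, it suffices to show that
\begin{equation}\label{step}
\Pr(B_T\mid A_{J\cup\{uv\}})\leq\Pr(B_T\mid A_J)
\end{equation}
for $J\subset H$ and $uv\in H\setminus J$. In the bipartite case, let $u$ be
the endpoint in the class of size $N$. Every member of $\Omega$ covers $u$, so
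$A_J$ is the disjoint union of the events $A_{J\cup\{uw\}}$, where $w$ runs
over the neighbours of $u$ outside $V(J)$.

For $w\neq v$, the transposition of $v$ and $w$ maps $A_{J\cup\{uv\}}$
bijectively onto $A_{J\cup\{uw\}}$. It creates only the edge $uw$ and, if $w$
was matched to a vertex $z$, the edge $vz$. Each of these meets $uv$ in exactly
one vertex, so it lies in no member of $T$. Hence matchings in $B_T$ stay in
$B_T$, and $\Pr(B_T\mid A_{J\cup\{uv\}})\leq\Pr(B_T\mid A_{J\cup\{uw\}})$.
Averaging over $w$ gives (\ref{step}).
\hfill$\square$
\medskip

From here through Lemma~\ref{relabel}, let $\M$ be $(r,\epsilon)$-sparse with
$r\epsilon\leq1/32$. Every vertex $v$ satisfies
\begin{equation}\label{load}
\sum_{M\in\M:\,v\in V(M)}\Pr(A_M)<2\epsilon .
\end{equation}
Indeed, if the sum is not empty, fix an edge $uv\in F\in\M$. Every member that
covers $v$ either conflicts with $F$ or contains $uv$, so conditions 3 and 4
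give (\ref{load}). A member that conflicts with $H$ covers a vertex of $H$.
Therefore $c(H)\leq8r\epsilon\leq1/4$ for every matching $H$ with $|H|\leq2r$.

\begin{lemma}\label{local}
For every $S\subseteq\M$ and every matching $H$ with $|H|\leq2r$, we have
$\Pr(B_S)>0$ and
\[
\Pr(A_H\mid B_S)\leq\frac{\Pr(A_H)}{1-2c(H)}\leq2\Pr(A_H).
\]
\end{lemma}
{\bf Proof:} We use induction on $|S|$, the case $S=\emptyset$ being clear. For
any $M\in S$, the induction hypothesis gives
$\Pr(B_S)\geq(1-2\Pr(A_M))\Pr(B_{S\setminus\{M\}})>0$. Let $T$ consist of the
members of $S$ that do not conflict with $H$. Then
\[
\Pr(B_S\mid B_T)\geq1-\sum_{M\in S\setminus T}\Pr(A_M\mid B_T)\geq1-2c(H),
\]
trivially if $T=S$, and by the induction hypothesis otherwise. By
Lemma~\ref{negative},
\[
\Pr(A_H\cap B_S)\leq\Pr(A_H\cap B_T)\leq\Pr(A_H)\Pr(B_T)
\leq\frac{\Pr(A_H)\Pr(B_S)}{1-2c(H)}.\qquad\square
\]

List the members of $\M$ as $M_1,M_2,\ldots$, and put
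$S_i=\{M_1,\ldots,M_{i-1}\}$. Then
\begin{equation}\label{chain}
\Pr(B_\M)=\prod_i\bigl(1-\Pr(A_{M_i}\mid B_{S_i})\bigr).
\end{equation}
By Lemma~\ref{local} and condition 3, the $i$th factor is at least $1-x$ with
$x=\Pr(A_{M_i})/(1-2\epsilon)$. We have $1-x\geq e^{-x/(1-x)}$, and
$x/(1-x)\leq\Pr(A_{M_i})/(1-3\epsilon)$ by condition 2. This proves the lower
bound.

\begin{corollary}\label{lower}
$\Pr(B_\M)\geq e^{-\mu/(1-3\epsilon)}$.
\end{corollary}

\section{The upper bound by relabelling}

\begin{lemma}\label{relabel}
Let $K\geq1$ be such that $\Pr(A_M\mid A_F)\leq K\Pr(A_M)$ for all
vertex-disjoint $F,M\in\M$. Then for $F\in\M$ and
$S\subseteq\M\setminus\{F\}$,
\[
\Pr(A_F\mid B_S)\geq(1-10Kr\epsilon)\Pr(A_F).
\]
Consequently, by (\ref{chain}), $\Pr(B_\M)\leq e^{-\mu+10Kr\epsilon\mu}$.
\end{lemma}
{\bf Proof:} All members of $\Omega$ contain the same number of matchings with
$|F|$ edges. So, summing over all such matchings $F'$ in the host graph,
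$\sum_{F'}\Pr(A_{F'}\mid B_S)=\sum_{F'}\Pr(A_{F'})$. Every term on the right
equals $\Pr(A_F)$, so we can fix an $F'$ with
\[
\Pr(A_{F'}\mid B_S)\geq\Pr(A_F).
\]
Choose a symmetry $\pi$ that maps $F$ onto $F'$, maps $V(F')\setminus V(F)$
onto $V(F)\setminus V(F')$, and fixes all other vertices. Let $\N$ consist of
the members of $\M$ that are disjoint from $V(F)$ and meet $V(F')$. We claim
that
\begin{equation}\label{cover}
A_{F'}\cap B_S\ \subseteq\ \pi(A_F\cap B_S)\ \cup
\bigcup_{H\in\M_F\cup\N}\bigl(A_{\pi(F\cup H)}\cap B_S\bigr).
\end{equation}
Take $X\in A_{F'}\cap B_S$. Then $\pi^{-1}(X)$ contains $F$. If it lies in
$B_S$, then $X\in\pi(A_F\cap B_S)$. Otherwise it contains some $M\in S$, so
$M$ does not conflict with $F$ and $X\supseteq\pi(F\cup M)$. This $M$ meets
$V(F)\cup V(F')$, since otherwise $M=\pi(M)\subseteq X$, contrary to
$X\in B_S$. If $M$ meets $V(F)$, then it shares an edge with $F$, and we take
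$H=M\setminus F\in\M_F$. If not, we take $H=M\in\N$. This proves
(\ref{cover}).

Take probabilities in (\ref{cover}), divide by $\Pr(B_S)$, and apply
Lemma~\ref{local} to the matchings $\pi(F\cup H)$, which have at most $2r$
edges. We obtain
\[
\Pr(A_F)\leq\Pr(A_{F'}\mid B_S)\leq
\Pr(A_F\mid B_S)+2\Pr(A_F)\sum_{H\in\M_F\cup\N}\Pr(A_H\mid A_F).
\]
The sum over $\M_F$ is less than $\epsilon$ by condition 5. The sum over $\N$
is at most $K\cdot2r\cdot2\epsilon$, by (\ref{load}) applied to the vertices of
$F'$. The whole sum is therefore at most $5Kr\epsilon$.
\hfill$\square$
\medskip

It remains to estimate $K$. For vertex-disjoint matchings $F$ and $M$,
(\ref{prob}) gives
\begin{equation}\label{ratio}
\frac{\Pr(A_M\mid A_F)}{\Pr(A_M)}
=\prod_{i=0}^{|M|-1}\Bigl(1+\frac{s|F|}{L-s(|F|+i)}\Bigr).
\end{equation}
If $|F|,|M|\leq N/8$, then every denominator is at least $N/2$, and the product
is at most $e^{4|F||M|/N}$.

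\begin{theorem}\label{main}
Let $N\to\infty$, and let $\M$ be an $(r,\epsilon)$-sparse collection of
matchings in $K_N$ or $K_{N,N'}$, where $r\epsilon=o(1)$.
\begin{enumerate}[{\rm (i)}]
\item If $r^2=O(N)$, or if $\mu$ is bounded away from zero, then
\[
\Pr(B_\M)=e^{-\mu+O(r\epsilon\mu)},
\]
which equals $\bigl(1+O(r\epsilon\mu)\bigr)e^{-\mu}$ when $r\epsilon\mu=o(1)$.
\item In every case,
\[
\Pr(B_\M)=e^{-\mu+O(r\epsilon\mu+r\epsilon)},
\]
which equals $(1+o(1))e^{-\mu}$ when $r\epsilon\mu=o(1)$.
\end{enumerate}
\end{theorem}
{\bf Proof:} Corollary~\ref{lower} gives the lower bounds. Fix a constant
$C\geq1$. Let $\M'$ consist of the members of $\M$ with at most $C\sqrt N$
edges, and put $\mu'=\sum_{M\in\M'}\Pr(A_M)$. The collection $\M'$ is again
$(r,\epsilon)$-sparse. For large $N$, (\ref{ratio}) shows that
Lemma~\ref{relabel} applies to it with $K=e^{4C^2}$. Hence
\[
\Pr(B_\M)\leq\Pr(B_{\M'})\leq e^{-\mu'+O(r\epsilon\mu)}.
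\]
If $r^2=O(N)$, choose $C$ so that $\M'=\M$, and (i) follows in this case.

In general, take $C=1$. Summing (\ref{load}) over a set of $N$ vertices that
meets every edge, we get $\sum_{M\in\M}|M|\Pr(A_M)\leq2\epsilon N$. If
$\M'\neq\M$, then $r>\sqrt N$, and so
$\mu-\mu'\leq2\epsilon\sqrt N\leq2r\epsilon$. This proves (ii), which contains
the case of (i) where $\mu$ is bounded away from zero.
\hfill$\square$
\medskip

The proof of the main theorem is now complete. We next extend the example of
Section~\ref{intro} to show that $r^2=O(N)$ is the exact range in which
(\ref{main1}) and (\ref{main2}) hold for all sparse collections.

\begin{theorem}\label{sharp}
Let $r=r(N)\leq N/4$ satisfy $r^2/N\to\infty$. In both $K_N$ and $K_{N,N}$
there are collections that satisfy all hypotheses of
{\rm \cite[Theorem~5]{LS}}, including $r\epsilon=o(1)$ and
$r\epsilon\mu=o(1)$, but for which (\ref{main1}) and (\ref{main2}) fail.
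\end{theorem}
{\bf Proof:} Let $\M$ consist of $k=\lfloor N/(2r)\rfloor\geq2$ pairwise
vertex-disjoint matchings with $r$ edges each. Let $p_j$ be the probability
that $j$ given members all occur, with $p_3=0$ if $k=2$. No two members
conflict or share an edge, so conditions 1--5 hold with $\epsilon=2p_1$, the
sums in conditions 3 and 5 being empty. By (\ref{prob}), both $p_1$ and
$p_3/p_2$ are at most $1/r!$. As $k\leq N=o(r^2)$, the quantities $r\epsilon$,
$\mu=kp_1$ and $kp_3/p_2$ all tend to zero. By (\ref{ratio}),
\[
K:=p_2/p_1^2\geq(1+r/N)^r\geq2^{r^2/N}.
\]
For large $N$, the Bonferroni inequalities give
\[
\Pr(B_\M)\geq1-\mu+\binom k2p_2-\binom k3p_3
\geq1-\mu+\frac12\binom k2p_2\geq1-\mu+\frac K8\mu^2 .
\]
Since $e^{-\mu}\leq1-\mu+\mu^2/2$, it follows that
$e^{\mu}\Pr(B_\M)-1\geq(K/8-1/2)\mu^2$. On the other hand,
$r\epsilon\mu=2r\mu^2/k\leq8(r^2/N)\mu^2=o(K\mu^2)$.
\hfill$\square$
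\medskip

The same collections contradict the upper bound in \cite[Theorem~4]{LS}. Its
proof applies Lemma~6 of \cite{LS} in the smaller graphs $K_{N-2j}$, although
the hypotheses of that lemma are available only in $K_N$. In the smaller graphs
the probabilities can be larger by the factor (\ref{ratio}).

\section{Application: graphs by degree sequence and girth}

In the configuration model of Bollob\'as \cite{Bol}, an even number
$N=d_1+\cdots+d_n$ of points is divided into cells of sizes $d_1,\ldots,d_n$.
We choose a uniformly random perfect matching of the points and contract each
cell to a vertex. Loops and pairs of parallel edges count as cycles of length
1 and 2. Put
\[
D=\max_jd_j,\qquad \nu=\frac1N\sum_jd_j(d_j-1),
\]
so that $\nu<D$.

Lu and Sz\'ekely \cite[Theorem~9]{LS} prove the asymptotic formulas below under
assumptions that include $g^6\nu^{2g-4}D^2=o(N)$ and average degree at least 3.
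The latter implies $\nu\geq2$ by the Cauchy--Schwarz inequality. They also
remark that the exponent of $g$ can be lowered. For regular graphs, McKay,
Wormald and Wysocka \cite{MWW} need no power of $g$ at all. We use the same
events as \cite{LS}, with a shorter count.

\begin{theorem}\label{girth}
Assume that $g\geq2$, $\nu\geq2$ and $\eta:=g^3\nu^{2g-4}D^2/N=o(1)$. For any
$\C\subseteq\{1,\ldots,g-1\}$, the probability that no cycle has its length in
$\C$ is
\[
\bigl(1+O(\eta)\bigr)\exp\Bigl(-\sum_{i\in\C}\frac{\nu^i}{2i}\Bigr).
\]
In particular, for $g\geq3$, the number of graphs with degrees
$d_1,\ldots,d_n$ and girth at least $g$ is
\[
\bigl(1+O(\eta)\bigr)\frac{(N-1)!!}{\prod_jd_j!}
\exp\Bigl(-\sum_{i=1}^{g-1}\frac{\nu^i}{2i}\Bigr).
\]
\end{theorem}
{\bf Proof:} Let $\M$ consist of the matchings that contract to a cycle with
length in $\C$, and let $r=g-1$. Note that $g^3D^2=o(N)$. By (\ref{prob}), a
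matching with $i<g$ edges has probability $(1+O(g^2/N))N^{-i}\leq2N^{-i}$. The
same holds after conditioning on $A_F$, for any $F\in\M$ that is
vertex-disjoint from it.

Call an ordered pair of distinct points in one cell a {\em passage}; there are
$\nu N$ passages. A sequence of $i$ passages in distinct cells determines a
cycle of length $i$, and each cycle arises from $2i$ sequences. Among all
$(\nu N)^i$ sequences, the proportion that repeat a cell is at most
$\binom i2D^2/(\nu N)$. As $\nu\geq2$, we have
$\sum_{i<g}\nu^i/i=O(\nu^{g-1}/g)$, and therefore
\[
\mu=\Bigl(1+O\Bigl(\frac{g^2D^2}{\nu N}\Bigr)\Bigr)\sum_{i\in\C}\frac{\nu^i}{2i}
=\sum_{i\in\C}\frac{\nu^i}{2i}+O(\eta).
\]

We show that $\M$ is $(r,\epsilon)$-sparse with $\epsilon=9g^3D^2\nu^{g-3}/N$.
At most $D(\nu N)^{i-1}$ cycles of length $i$ use a given point. So the members
of $\M$ that use this point have total probability at most
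\[
\sum_{i=1}^{g-1}\frac{2D\nu^{i-1}}{N}\leq\frac{4D^2\nu^{g-3}}{N}.
\]
The left sides of conditions 2--4 are at most $2r$ times this bound, so these
conditions hold.

For condition 5, fix $F\in\M$, and let $M\neq F$ be a member that shares an
edge with $F$ and does not conflict with it. The common edges contract to
$t\geq1$ vertex-disjoint paths. Along the cycle of $M$, these alternate with
$t$ connecting paths. Let the $j$th connecting path have $\ell_j\geq0$ inner
vertices, and put $\ell=\sum_j\ell_j$. Then $\ell\leq g-1-2t\leq g-3$ and
$|M\setminus F|=\ell+t$. To specify $M$, choose for each $j$ an oriented
subpath of the cycle of $F$ (at most $2g^2$ ways), the points of its two end
cells that $M\setminus F$ uses (at most $D^2$ ways), the number $\ell_j$ (at
most $g$ ways), and $\ell_j$ passages. The passages contribute a factor of at
most $(\nu N)^\ell$, and $\Pr(A_{M\setminus F}\mid A_F)\leq2N^{-\ell-t}$. Hence
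\[
\sum_{H\in\M_F}\Pr(A_H\mid A_F)\leq
2\nu^{g-3}\sum_{t\geq1}\Bigl(\frac{2g^3D^2}{N}\Bigr)^t<\epsilon .
\]

Finally, $r^2=o(N)$. We have $r\epsilon=O(\eta)$ because $g\leq\nu^{g-1}$, and
$r\epsilon\mu=O(\eta)$ because $\mu=O(\nu^{g-1}/g)$. The first claim follows
from Theorem~\ref{main}(i). The second follows because each simple graph with
the given degrees arises from exactly $\prod_jd_j!$ of the $(N-1)!!$ perfect
matchings.
\hfill$\square$

\end{document}
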